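\documentclass[aps,pre,twocolumn]{revtex4-2}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}[1]{\mathbf{1}[#1]}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Suppression of waves by competing flip cycles of any length in active Potts models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cyclic flips generate traveling waves in active Potts models.
Simulations of small flip networks have suggested that competition among four-state cycles erases these waves, whereas competition among three-state cycles does not.
However, it was unknown whether such suppression can survive in an infinite system and whether the cycle length controls it.
Here, we treat both questions rigorously for the square-lattice model with contact energy $J$, uniform flip energy $h$, and Metropolis rates.
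For every $\ell\ge3$, we construct networks of $\ell$-state cycles in which the density of one state tends to unity as $J\to\infty$ at any fixed ratio $0<h/J<3$, uniformly in the system size.
The number of states in these networks is exponential in $J$.
Conversely, for $h\ge3J$, the density of every state in every network is bounded away from unity on the infinite lattice.
When $m$ three-state cycles share one flip and $h<2J$, one state takes over from any initial configuration if $\ln m$ lies between $2J-h$ and $2J+h$ with margins proportional to $J$, and the upper limit is sharp.
Therefore, cycles of any length, including three, can erase the waves, and $h=3J$ is the exact low-temperature threshold for this control.
\end{abstract}

\maketitle

\section{Introduction}

Spatiotemporal patterns appear in many lattice models with cyclic or nonreciprocal dynamics~\cite{szol14,dobr18,fruc26}.
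In active Potts models, a flip energy drives each site around a loop of states.
Monte Carlo (MC) simulations have revealed cycling of homogeneous phases, spiral waves, and other wave modes~\cite{nogu24a,nogu24b,nogu25,nogu25b,nogu26}.
Steady homogeneous phases were observed when the flip energies are unequal~\cite{nogu24b,nogu25}.
Analytical results are available for global coupling~\cite{herp18,meib24} and for a continuum mean-field theory of the three-state model~\cite{tate26}.

Noguchi~\cite{nogu25d} simulated networks of several identical cycles, with four to eight states, at contact energy $J=2$.
Spiral waves appeared in all networks of three-state cycles.
In two networks of four-state cycles, the waves were suppressed and a single state dominated.
The difference was attributed to the diagonal states of a four-state cycle, which are not connected by a flip.
A finite simulation, however, cannot establish that a phase is stable.
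Every state in a cycle has a successor that tends to invade it, and rare droplets of the successor can destroy the phase in a sufficiently large system.
Avni \textit{et al.}~\cite{avni24} found this instability in the nonreciprocal Ising model.
They also found, by simulations and droplet arguments, that order can be restored when a second droplet captures the first.
To our knowledge, the stability of a single-state phase has not been proved for a finite-range active Potts model.

The purpose of this study is to determine when competition can produce such a phase in the thermodynamic limit.
We give sufficient conditions in terms of the numbers of incoming and outgoing flips of the states.
They can be met by cycles of any length, even when the dominant state has no diagonal state.
We also show that, at low temperatures, a suitable network exists if and only if $h/J<3$, where $h$ is the flip energy.

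The proofs build on several known ideas.
Repair of a domain from its corners underlies the stability results of Toom~\cite{toom80} and Chen~\cite{chen92}, and layer-by-layer growth of rectangles is standard in Ising metastability~\cite{neve91}.
Our comparison of the times needed to create and to destroy a square follows the radius--coradius argument of Ellison~\cite{elli00}.
Those theorems do not apply directly, since the present dynamics is neither reversible nor monotone and the number of states grows with $J$.
The obstruction at $h\ge3J$ uses the comparison with a threshold contact process that is familiar from threshold voter models~\cite{cox91,ligg94}.

The model and a class of networks are defined in Sec.~\ref{sec:model}.
Low flip energies are treated in Sec.~\ref{sec:low}, beginning with three-state cycles in Sec.~\ref{sec:book}.
High flip energies are treated in Sec.~\ref{sec:flux}.
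The two ranges are combined for cycles of any length in Sec.~\ref{sec:layer}, and the limits of suppression are derived in Sec.~\ref{sec:limit}.
Section~\ref{sec:sum} contains a summary.

\section{Models and Methods}\label{sec:model}

Each site $x$ of a square lattice has a state $s_x\in[0,q-1]$.
The lattice is periodic with $N=L^2$ sites or infinite ($L=\infty$).
A flip network is a strongly connected directed graph on the states, without loops and with at most one arrow between two states.
For an arrow $s\to s'$, we call $s'$ a successor of $s$ and $s$ a predecessor of $s'$.
Flips along and against an arrow are forward and backward flips, respectively.

Let $n_s$ be the number of nearest neighbors of $x$ in state $s$.
With $J>0$, $h>0$, and unit thermal energy, the site flips from $s$ to $s'$ at the rate
\begin{equation}\label{eq:rate}
w_{ss'}=\min\bigl[1,\ e^{J(n_{s'}-n_s)\pm h}\bigr],
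\end{equation}
where the upper sign applies to forward flips.
This is the model of Ref.~\onlinecite{nogu25d} in continuous time, with every flip attempted at unit rate, as in the rate equation used there.

We write $k=n_0$ and $n=n_{s_x}$.
A target state is \emph{fresh} if no neighbor of $x$ holds it.
Since $w_{ss'}\le1$, a site enters any given state at a rate of at most $1$, and it flips to nonfresh states at a total rate of at most $4$.
Moreover,
\begin{equation}\label{eq:fresh}
w_{\rm forward}\ge\min[1,e^{h-Jn}],\quad w_{\rm backward}\ge e^{-h-Jn},
\end{equation}
with equalities for fresh targets.

For finite $L$, the steady state is unique.
For $L=\infty$, a steady state means any translation-invariant stationary distribution.
This includes all limit points of space-time averages, from any initial configuration.
The steady-state density of $s$ is denoted by $\rho_s$.
The generator of the dynamics is $\G$, so that $\G f$ is the mean rate of change of a local observable $f$, and $\av{\G f}=0$ in a steady state.

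Next, we define the networks to be studied.
Let $P$ be the set of predecessors of state $0$.
For $s\ne0$, let $r(s)$ be the least number of forward flips that lead from $s$ into $P$, and set $r(0)=0$.
An arrow is \emph{descending} if it lowers $r$ by one.
Fix $0<\gamma<1$ and an integer $D\ge1$, and set
\begin{equation}
\delta=e^{-\gamma J}.
\end{equation}
A network with $q\le e^{DJ}$ and $r\le D$ is called a \emph{funnel of width $m$} if it has the following properties.
\begin{itemize}
\item[(F1)] State $0$ has exactly one successor, state $1$.
\item[(F2)] At least $m$ descending arrows leave each state outside $P\cup\{0\}$.
\item[(F3)] Each state $s\ne0$ has at most $\delta m$ outgoing arrows that are not descending, and at most $\delta m e^{h}$ predecessors.
\end{itemize}
Note that $1\notin P$.
Also, $\delta m\ge1$, since an arrow into $0$ is not descending.
For funnels, $J$ is assumed to be sufficiently large, depending only on $\gamma$ and $D$.
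The symbol $C$ denotes constants that depend only on $\gamma$ and $D$ and may change from line to line.

One estimate is used at all flip energies.
The value of $r(s_x)$ can increase through nondescending forward flips, fresh backward flips, and nonfresh backward flips.
For $s_x\ne0$, their rates are at most $\delta m$, $\delta m$, and $4$, respectively.
For $s_x=0$, only the flip to $1$ increases $r$.
Each increase is at most $D$.
When $n=0$, every descending flip has rate $1$.
Hence,
\begin{equation}\label{eq:r}
\frac{\G r(s_x)}{m}\le-\one{s_x\notin P\cup\{0\},\ n=0}+6D\delta,
\end{equation}
where $\one{\cdot}$ is the indicator function.

\section{Competition at Low Flip Energies}\label{sec:low}

\subsection{Potts Model with Many Three-state Cycles}\label{sec:book}

The simplest funnel consists of $m$ three-state cycles that share one flip,
\begin{equation}\label{eq:book}
0\to1\to a_i\to0,\qquad i=1,\dots,m.
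\end{equation}
We call it the book network.
For $m=1$, it is the single cycle of Ref.~\onlinecite{nogu24a}.
For $m=2$, it is the four-state network of Ref.~\onlinecite{nogu25d} with relabeled states.
Spiral waves were observed in both cases.

The effect of a large $m$ can be seen at a domain corner.
A corner of the invading state $1$ decays through forward flips at a rate of about $me^{h-2J}$.
A corner of state $0$ decays through backward flips at a rate of about $me^{-h-2J}$.
The first rate can be large while the second is small, and this is sufficient for dominance.

\begin{theorem}\label{th:low}
Let $\gamma J\le h\le(2-\gamma)J$, and consider a funnel of width $m$ with
\begin{equation}\label{eq:low}
me^{h-2J}\ge1/\delta,\qquad |P|e^{-h-2J}\le\delta .
\end{equation}
There are $L_0$ and $K'$, depending only on $\gamma$ and $D$, such that for $L_0\le L\le\infty$, every initial configuration, every site $x$, and every $T\ge1$,
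\begin{equation}\label{eq:main}
\frac1T\int_0^T\Pr[s_x(t)\ne0]\,dt\le C\Bigl(\delta+\frac{e^{K'J}}{T}\Bigr).
\end{equation}
In particular, $1-\rho_0\le C\delta$ in every steady state.
\end{theorem}

The book network has $|P|=m$ and satisfies these assumptions with $D=4$ when
\begin{equation}\label{eq:window}
2J-h+\gamma J\le\ln m\le2J+h-\gamma J .
\end{equation}
In Ref.~\onlinecite{nogu25d}, a single phase is identified by $N_s/N>0.98$, where $N_s$ is the number of sites in state $s$.
By Markov's inequality, state $0$ meets this criterion for a time fraction of at least $1-50C\delta$.
Thus, three-state cycles can suppress the waves, although state $0$ is connected by a flip to every other state.

The rest of this section proves Theorem~\ref{th:low}.
All estimates concern a square of bounded size and hold whatever happens outside it.
This makes the result uniform in $L$.

\subsection{Return of a Single Site}

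First, we show that a site with two neighbors in state $0$ joins them quickly.

\begin{lemma}\label{lem:site}
Let $\theta$ be a stopping time before which $s_x\ne0$ and $k\ge2$. Then $\av{\theta}\le4$.
\end{lemma}

\begin{proof}
Let $\chi=\one{s_x\notin P\cup\{0\},\ n\ge1}$ and
\begin{equation}
W=\one{s_x\ne0}+r(s_x)/m+2\delta\chi ,
\end{equation}
so that $0\le W\le2$.
Before $\theta$, we have $n\le2\le k$.
A site in $P$ therefore enters $0$ at rate $1$, and the first term contributes at most $-\one{s_x\in P}$ to $\G W$.
The second term is bounded by Eq.~(\ref{eq:r}).

The value of $\chi$ can rise only if $x$ flips to a nonfresh state or a neighbor flips to $s_x$.
The total rate of these flips is at most $8$.
If $\chi=1$, any fresh descending flip sets it to zero.
The total rate of those flips is at least $(m-4)e^{h-2J}\ge1/(2\delta)$.
Hence, $2\delta\,\G\chi\le-\chi+16\delta$.

The three negative terms cover all cases with $s_x\ne0$, so that
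\begin{equation}
\G W\le-1+(6D+16)\delta\le-1/2 .
\end{equation}
Optional stopping gives $\av{\theta}\le4$.
\end{proof}

\subsection{Repair of a Square Domain}

Place $x$ at the origin.
For $j\ge2$, let $R_j=[0,2j-1]^2$ and $Q_j=[-1,2j]^2$.
Divide $R_j$ into $j\times j$ plaquettes of $2\times2$ sites.
A plaquette is \emph{full} if its four sites are in state $0$.
We use two classes of configurations.
\begin{itemize}
\item A configuration is \emph{$j$-clean} if all plaquettes of $R_j$ are full and no site of $Q_j$ is in state $1$.
\item It is \emph{$j$-repairable} if $R_j$ has an entire row and an entire column of full plaquettes, and $Q_j$ has a row and a column without state $1$.
\end{itemize}
A flip is called an \emph{accident} at level $j$ in either of two cases:
(a) a site of $R_j$ with $k\ge2$ leaves state $0$;
(b) a site of $Q_j$ enters state $1$ while another site of $Q_j$ is in state $1$.

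Let $I=1$ if $Q_j$ contains state $1$, and $I=0$ otherwise.
Consider a site of $R_j$ in state $0$ with $k\ge2$.
Its forward rate is at most $e^{h-2J}+I$.
Its fresh backward flips have a total rate of at most $|P|e^{-h-2J}$.
It has at most two nonfresh backward flips, each with a rate of at most $e^{-h}$.
The sum is at most $4\delta+I$.
Accidents of type (b) occur at a rate of at most $|Q_j|I$.
Therefore,
\begin{equation}\label{eq:acc}
\text{rate of accidents}\le C_j(\delta+I),
\end{equation}
where $C_j$ denotes constants that depend only on $j$.

We also need a geometric fact.
Suppose that a rectangular array has an entirely good row and an entirely good column, but that not all its cells are good.
Then some bad cell has a good horizontal neighbor and a good vertical neighbor in the array.
Indeed, take a bad cell at the least lattice distance from the crossing of that row and column.
Its two neighbors toward the crossing are good.

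\begin{lemma}\label{lem:repair}
Start from a $j$-repairable configuration.
Let $\tau$ be the first time $t\ge1$ at which the configuration is $j$-clean, and let $\alpha$ be the time of the first accident.
Then $\av{\min(\tau,\alpha)}\le C_j$ and $\Pr[\alpha\le\tau]\le C_j\delta$.
\end{lemma}

\begin{proof}
We stop the process at $\theta=\min(\tau,\alpha)$.
Each site of a full plaquette has $k\ge2$, so full plaquettes remain full before $\alpha$.
A site of $Q_j$ can enter state $1$ without an accident only when it becomes the sole such site.
Hence, the configuration remains $j$-repairable before $\alpha$.

While $I=1$, the geometric fact provides a site of $Q_j$ in state $1$ with $n\le2$.
By (F2) and Eq.~(\ref{eq:low}), the number of sites of $Q_j$ in state $1$ then decreases at a rate of at least $1/\delta$.

If some plaquette is not full, the geometric fact provides one with full horizontal and vertical neighbors.
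Its site that touches both neighbors has $k\ge2$.
By Lemma~\ref{lem:site}, this site reaches $0$ in a mean time of at most $4$, and it cannot leave $0$ without an accident.
The same argument applies next to the two adjacent sites of the plaquette and then to the fourth site.
Thus, all plaquettes become full, or an accident occurs, in a mean time of at most $16j^2$.
A further wait for $I=0$ has a mean of at most $|Q_j|\delta$.
Hence, $\av{\theta}\le1+16j^2+|Q_j|\delta$.

The mean number of departures from state $1$ in $Q_j$ up to $\theta$ is at least $\delta^{-1}\av{\int_0^\theta I\,dt}$.
It is at most the initial number of such sites plus the mean number of entries, and hence at most $|Q_j|(1+\av{\theta})$.
Therefore, $\av{\int_0^\theta I\,dt}\le C_j\delta$.
Integrating Eq.~(\ref{eq:acc}) up to $\theta$ gives the second claim.
\end{proof}

A \emph{round} at level $j$ starts from a $j$-clean configuration.
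It ends at the first $j$-clean configuration that occurs at least one time unit later.
After $i$ accidents in a round, at most $i$ plaquettes are not full, and at most $i+1$ sites of $Q_j$ are in state $1$.
For $i<j$, the configuration is therefore still $j$-repairable.
Applying Lemma~\ref{lem:repair} at the start and after each accident, by the strong Markov property, we obtain
\begin{equation}\label{eq:round}
\Pr[\text{at least $i$ accidents in a round}]\le(C_j\delta)^i
\end{equation}
for $i\le j$.
We say that the round \emph{breaks down} at its $j$th accident.
The mean time until a round ends or breaks down is at most $C_j$.

\subsection{Nucleation and Growth}

By Eq.~(\ref{eq:round}), the exponent of the lifetime of a square grows at least linearly with its size.
We now show that the exponent of its formation time stays bounded.
Set
\begin{align}
K&=(D+1)(D+4), & j_0&=\lceil10K/\gamma\rceil+1,\nonumber\\
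K'&=[(2j_0+2)^2+10]K, & j_1&=\lceil K'/\gamma\rceil+1,
\end{align}
and $L_0=2j_1+4$.
Only levels $j_0\le j\le j_1$ are used, so the constants $C_j$ can be absorbed in $C$.

\textit{Seeding.}
From any configuration, any $p$ given sites of $Q_{j_1}$ can be brought to state $0$ within unit time, while no other site of $Q_{j_1}$ flips, with a probability of at least
\begin{equation}\label{eq:seed}
e^{-pKJ}/C .
\end{equation}
To see this, note that the total flip rate in $Q_{j_1}$ is at most $\Gamma=|Q_{j_1}|e^{DJ}$, and that each forward flip has a rate of at least $e^{-4J}$.
Thus, with a probability of at least $e^{-4J}/(2\Gamma)$, the next flip in $Q_{j_1}$ is a prescribed forward flip and occurs within time $1/\Gamma$.
At most $p(D+1)$ such flips are needed, and $p(D+1)/\Gamma\le1$.

\textit{Growth.}
Let $j<j_1$.
A $j$-clean configuration becomes $(j+1)$-repairable when ten sites are seeded.
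These are the two plaquettes that extend the bottom row and the left column of $R_j$, and the sites $(2j+2,0)$ and $(0,2j+2)$.
Each round at level $j$ therefore visits a $(j+1)$-repairable configuration during its first time unit with a probability of at least $p_{\rm g}=e^{-10KJ}/C$.

Consider the following trial, started from a $j_0$-repairable configuration.
At level $j$, we wait for the time $\tau$ of Lemma~\ref{lem:repair}.
We then run rounds until a $(j+1)$-repairable configuration appears, and pass to level $j+1$.
The trial succeeds when a $j_1$-clean configuration is reached at level $j_1$.
It is abandoned if an accident occurs during the initial wait at some level, or if a round breaks down.

The mean number of rounds at each level is at most $1/p_{\rm g}$.
Hence, the mean duration of a trial is at most $Ce^{10KJ}$.
The probability of abandoning it is at most
\begin{equation}
\sum_{j=j_0}^{j_1}\Bigl[C\delta+\frac{(C\delta)^j}{p_{\rm g}}\Bigr],
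\end{equation}
which is of order $\delta$ because $\delta^{j_0}e^{10KJ}\le\delta$.
By Markov's inequality, the trial succeeds within a time $t_1=Ce^{10KJ}$ with a probability of at least $1/2$.

\textit{Nucleation.}
Seeding all of $Q_{j_0}$ turns any configuration into a $j_0$-repairable one.
Thus, in every period of length $1+t_1$, whatever the configuration at its start, a $j_1$-clean configuration appears with a probability of at least $e^{-(2j_0+2)^2KJ}/C$.
It follows that, from any configuration,
\begin{equation}\label{eq:hit}
\av{\text{time to become $j_1$-clean}}\le Ce^{K'J}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:low}]
After the first $j_1$-clean configuration, divide time into rounds at level $j_1$.
Within a round, $s_x=0$ until the first accident.
After the $i$th accident with $i<j_1$, the mean time until the next accident or the end of the round is at most $C$, by Lemma~\ref{lem:repair}.
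After a breakdown, the mean remaining time is at most $1+Ce^{K'J}$, by Eq.~(\ref{eq:hit}).
By Eq.~(\ref{eq:round}), the mean time with $s_x\ne0$ in one round is therefore at most
\begin{equation}
C\sum_{i=1}^{j_1-1}(C\delta)^i+(C\delta)^{j_1}\bigl(1+Ce^{K'J}\bigr).
\end{equation}
This is of order $\delta$ because $\delta^{j_1}e^{K'J}\le\delta$.
At most $T+1$ rounds start before time $T$.
Adding the initial time in Eq.~(\ref{eq:hit}) gives Eq.~(\ref{eq:main}).
The steady-state bound follows from $T\to\infty$.
\end{proof}

\section{Competition at High Flip Energies}\label{sec:high}

\subsection{Dominant Phase with Eroding Corners}\label{sec:flux}

For $h\ge2J$, a corner site of state $0$ flips forward at rate $1$, so that accidents are no longer rare.
The phase can nevertheless remain stable if the other states cannot form domains.
We show this by balancing probability fluxes.

\begin{theorem}\label{th:high}
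Let $(1+\gamma)J\le h\le(3-\gamma)J$.
Consider a funnel in which every state $s\ne0$ has at least $m_0$ successors, with
\begin{equation}\label{eq:high}
m_0^2e^{2h-7J}\ge1/\delta,\qquad |P|e^{-h-J}\le\delta .
\end{equation}
Then, for $3\le L\le\infty$, every steady state satisfies
\begin{equation}\label{eq:main2}
1-\rho_0\le C\delta\,(1+|P|e^{-h}).
\end{equation}
\end{theorem}

\begin{proof}
We call a site \emph{irregular} if $s_x\ne0$ and either $s_x\notin P$ or $n\ge1$.
Let $u$ be the probability of this event.
Every other site with $s_x\ne0$ enters state $0$ at rate $1$.

\textit{Irregular sites are rare.}
A site with $s_x\ne0$ flips at a total rate of at least $a=m_0e^{h-3J}$ if $n\le3$, and at least $a'=ae^{-J}$ if $n=4$.
Equation~(\ref{eq:high}) gives $aa'\ge1/\delta$, and hence $a^2\ge e^J/\delta\ge1/\delta^2$.

For two distinct sites $y$ and $z$, the event $s_y=s_z\ne0$ is entered at a rate of at most $2$, and it is left whenever $y$ flips.
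Therefore,
\begin{equation}\label{eq:pair}
\Pr[s_y=s_z\ne0,\ n\le3\text{ at }y]\le2/a .
\end{equation}
Let $A$ be the event that $x$ and its four neighbors share a state other than $0$.
It is entered when one of these five sites flips to the common state of the other four.
For each choice of that site, the preceding configuration belongs to an event of the form in Eq.~(\ref{eq:pair}), with a fixed pair $y,z$.
Hence, $a'\Pr[A]\le10/a$, and
\begin{equation}
\Pr[s_x\ne0,\ n\ge1]\le\frac{8}{a}+\frac{10}{aa'}\le18\delta .
\end{equation}
Averaging Eq.~(\ref{eq:r}) bounds the probability of the remaining irregular sites by $6D\delta$.
Thus, $u\le C\delta$.

\textit{Rates of leaving state $0$.}
Let $d$ be the total flip rate of a site in state $0$.
Let $Y=1$ if it has an irregular neighbor, and $Y=0$ otherwise.
The forward rate is at most $1$.
It is at most $\delta$ if $k\ge3$ and $Y=0$, since state $1$ is irregular.
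For $k\ge1$, the fresh backward flips contribute at most $\delta$.
For $k\ge1$, each nonfresh backward flip contributes at most $e^{J-h}\le\delta$, unless $k=1$ and the other three neighbors agree.
In that case, there is at most one such flip.
Hence,
\begin{equation}\label{eq:d}
d\le
\begin{cases}
5+|P|e^{-h}, & k=0,\\
2+\delta, & k=1,\\
1+3\delta, & k=2,\\
3\delta+Y, & k=3,4.
\end{cases}
\end{equation}

\textit{Flux balance.}
Let $g_k$ be the probability that a site is in state $0$ and has exactly $k$ neighbors in state $0$.
A $0$--$0$ bond is created when a neighbor of such a site enters state $0$.
When the site itself leaves $0$, $k$ bonds are destroyed.
By stationarity and translation invariance,
\begin{multline}
\sum_{k}(4-k)g_k-4u\le(2+\delta)g_1\\
+2(1+3\delta)g_2+4(3\delta+4u).
\end{multline}
The terms in $g_2$ cancel to leading order, leaving
\begin{equation}\label{eq:g}
4g_0+g_1+g_3\le C\delta .
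\end{equation}

Next, consider the event that $s_x=0$ and $k=3$.
The flux into it is at least $2g_2-4u$.
The flux out of it is at most $12g_3$.
Indeed, $x$ flips at a rate of at most $2$, each of its three neighbors in state $0$ flips at a rate of at most $3$, and the fourth neighbor enters $0$ at a rate of at most $1$.
Hence, $g_2\le C\delta$.

Finally, the balance for the event $s_x=0$ gives
\begin{multline}
1-\rho_0-u\le(5+|P|e^{-h})g_0\\
+3g_1+2g_2+3\delta+4u ,
\end{multline}
which proves Eq.~(\ref{eq:main2}).
\end{proof}

\subsection{Potts Model with Layered Network}\label{sec:layer}

We now construct networks that satisfy the conditions of both theorems in their respective ranges.
For $\ell\ge3$, arrange the states in layers $S_0,\dots,S_{\ell-1}$, and set
\begin{equation}
m=\lceil e^{2J}\rceil,\qquad m_0=\lceil e^{7J/4}\rceil .
\end{equation}
Layer $S_0$ contains state $0$ and $m_0$ other states.
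Each remaining layer contains $m$ states.
Every state has arrows to all states of the next layer (modulo $\ell$), except that state $0$ has only one arrow, to a state $1\in S_1$.
Every arrow lies on an $\ell$-state cycle, and there is no shorter directed cycle.
The network does not depend on $h$.

\begin{theorem}\label{th:layer}
Let $\ell\ge3$ and $0<\varepsilon\le1/10$.
There are $C$, $J_0$, and $L_0$, depending only on $\ell$ and $\varepsilon$, such that every steady state of the layered network satisfies
\begin{equation}
1-\rho_0\le Ce^{-\varepsilon J/2}
\end{equation}
for $J\ge J_0$, $\varepsilon J\le h\le(3-\varepsilon)J$, and $L_0\le L\le\infty$.
\end{theorem}

\begin{proof}
Here, $P=S_{\ell-1}$, and $r=\ell-1-i$ for the states of $S_i$ other than $0$.
Each state outside $P\cup\{0\}$ has $m$ outgoing arrows, all descending.
Each state in $P$ has $m_0+1$ outgoing arrows.
No state has more than $m$ predecessors.
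For large $J$, the network is therefore a funnel of width $m$ with $D=\ell$, provided that $\gamma\le1/5$ and $h\ge\gamma J$.

For $\varepsilon J\le h\le1.9J$, Eq.~(\ref{eq:low}) holds with $\gamma=\varepsilon/2$, and Theorem~\ref{th:low} gives the claim.

For $h\ge1.9J$, we have $m_0^2e^{2h-7J}\ge e^{0.3J}$ and $|P|e^{-h-J}\le2e^{-0.9J}$.
Thus, Eq.~(\ref{eq:high}) holds for every $\gamma\le1/5$.
If $h\le2J$, Theorem~\ref{th:high} with $\gamma=1/5$ gives $1-\rho_0\le Ce^{-J/5}e^{J/10}$.
If $2J\le h\le(3-\varepsilon)J$, it gives $1-\rho_0\le Ce^{-\varepsilon J}$ with $\gamma=\varepsilon$.
\end{proof}

\subsection{Limits of Wave Suppression}\label{sec:limit}

Finally, we consider arbitrary networks and arbitrary $J>0$.
In the threshold contact process on the infinite square lattice, an occupied site becomes vacant at rate $1$.
A vacant site becomes occupied at rate $1$ if at least one of its four neighbors is occupied.
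Liggett~\cite{ligg94} proved that this process survives, i.e., its upper stationary distribution has a density $\rho_*>0$.
His proof treats the chain with first and second neighbors, and the projection $(x_1,x_2)\mapsto x_1+2x_2$ transfers survival to the square lattice.

\begin{theorem}\label{th:no}
Let $s$ be a state of any flip network, with $d_+$ successors and $d_-$ predecessors.

(i) If $h\ge3J$, then $\rho_s\le1-\rho_*$ in every steady state of the infinite lattice.

(ii) If $d_++d_-e^{-h}>e^{2J}$, then $\rho_s\le1/2$ in every steady state, for $3\le L\le\infty$.
\end{theorem}

\begin{proof}
(i) A site enters $s$ at a rate of at most $1$.
By Eq.~(\ref{eq:fresh}), it leaves $s$ at a rate of at least $1$ if some neighbor is not in $s$.
It always leaves $s$ at a rate of at least $\kappa=\min[1,e^{h-4J}]$.

Construct the threshold contact process from death marks and birth marks, both of rate $1$ at each site.
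Let each birth mark act regardless of the neighbors with probability $\kappa$, independently.
By the rate bounds, this process, started from the vacant lattice, can be coupled so that its occupied sites are never in state $s$.

Trace the ancestors of a site backward in time.
An ancestor is removed at a death mark, and it adds its four neighbors at a birth mark.
This is the dual of the threshold contact process, and it survives forever with probability $\rho_*$.
In that event, it meets infinitely many birth marks, and hence almost surely an unconditional one.
Such a mark makes the original site occupied.
Thus, $\liminf_{t\to\infty}\Pr[s_x(t)\ne s]\ge\rho_*$.

(ii) Let $\zeta=d_++d_-e^{-h}$.
By Eq.~(\ref{eq:fresh}), a site leaves $s$ at a rate of at least $\zeta e^{-Jn_s}$.
Consider the lattice gas with adsorption rate $1$ and desorption rate $\zeta e^{-Jn'}$, where $n'$ is the number of occupied neighbors.
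It can be coupled so that every site in state $s$ is occupied.
This gas is a monotone Glauber dynamics for the Ising ferromagnet with coupling $J/4$ and field $J-(\ln\zeta)/2<0$.
In a nonzero field, the Gibbs distribution is unique, and the dynamics converges to it~\cite{ligg85}.
Its density is at most $1/2$, since the field is negative.
\end{proof}

Part (i) also bounds the limit $L\to\infty$ of periodic lattices at fixed $J$ and $h$.
It applies to the six-state and cubic networks of Ref.~\onlinecite{nogu25d}; at $J=2$, the condition is $h\ge6$, beyond the flip energies discussed there.
Part (ii) shows that state $0$ of the book network cannot dominate for $\ln m\ge2J+h$.
Hence, the upper limit in Eq.~(\ref{eq:window}) is sharp up to the arbitrarily small margin $\gamma$.

\section{Summary}\label{sec:sum}

We derived conditions under which competing flip cycles produce a single-state dominant phase in the square-lattice active Potts model.
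Theorems~\ref{th:layer} and \ref{th:no} give the following criterion.
For fixed $\ell\ge3$ and fixed $h/J>0$, there are networks of $\ell$-state cycles in which the density of one state on the infinite lattice tends to unity as $J\to\infty$ if and only if $h/J<3$.
For $h/J<2$, we also bounded the relaxation time from any initial configuration, independently of the system size.

The suppression observed for four-state cycles~\cite{nogu25d} therefore has a counterpart in the thermodynamic limit, but it is not specific to that length.
Three-state cycles are sufficient, and the dominant state needs no diagonal states.
In our networks, the dominant state has one successor, whereas that successor has many.
Competition among the latter breaks up the invading domains from their corners.
The mechanism is related to droplet capture~\cite{avni24}, and here it arises from the network alone, with uniform contact and flip energies.
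For $h\ge3J$, one defect frees all four of its neighbors to flip, and no network can make the defects rare.

The existence results are asymptotic in $J$, and their constants were not evaluated.
They use networks with exponentially many states in $J$.
Thus, they do not determine the infinite-size behavior of the small networks of Ref.~\onlinecite{nogu25d} at $J=2$ and $h<3J$.
It also remains open whether the lower limit in Eq.~(\ref{eq:window}) is necessary.
Increasing $m$ in the book network would allow the crossover from spiral waves to the dominant phase to be located by MC simulations.

\end{document}
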